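# Weak decomposability and two subjective probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savage motivated his sure-thing principle by a dominance argument that is weaker than his postulate P2. Grant, Kajii and Polak formalized this argument as weak decomposability. We determine what becomes of Savage's theorem when weak decomposability replaces P2 and the other postulates are unchanged. If sure outcomes are dense in the preference order, the decision maker has two uniquely determined subjective probabilities. One weights the states in which an act does better than its own value, and the other weights the states in which it does worse. Tastes are those of Chew–Dekel betweenness theory, and the two probabilities coincide exactly when there is no Ellsberg pair of events. For an arbitrary outcome set, the representation holds for comparisons with sure outcomes, and an example shows that it can fail for other comparisons.

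**Keywords:** Sure-thing principle, probabilistic sophistication, betweenness, disappointment, duet expectiles.

## 1 Introduction

Let $(\Omega,\mathcal F)$ be a measurable space of states and $\mathcal C$ a set of outcomes. An act is a measurable map $f:\Omega\to\mathcal C$ with finitely many values, and outcomes are regarded as constant acts. We write $f_Ag$ for the act equal to $f$ on $A$ and to $g$ on $A^c$. A decision maker ranks acts by a relation $\succsim$.

Savage (1954) argued that an act which is preferred if an event occurs, and also preferred if it does not, should be preferred outright. His postulate P2 asks for more, namely that the ranking of $f_Ah$ and $g_Ah$ never depend on $h$. Grant, Kajii and Polak (2000) isolated the weaker requirement, which they called *weak decomposability*:
$$
g_Af\succ f\ \text{ and }\ f_Ag\succ f\quad\Longrightarrow\quad g\succ f. \tag{1}
$$
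If switching from $f$ to $g$ is an improvement when done only on $A$, and also when done only on $A^c$, then it is an improvement when done everywhere. This allows a plan to be checked one branch at a time, and it is close to the dynamic programming solvability of Gul and Lantto (1990).

The problem we address is to find the counterpart of Savage's theorem for this axiom: **which preferences satisfy P1, P3–P6 and (1), and what beliefs do they reveal?**

Grant, Kajii and Polak gave two partial answers. If probabilistic sophistication is assumed, then (1) is equivalent to the betweenness property of Dekel (1986) and Chew (1989). If it is not assumed, they obtain an implicit additive representation, which allows Ellsberg-type behavior but does not separate beliefs from tastes. Other approaches change the hypotheses. Machina and Schmeidler (1992) drop P2 but strengthen P4, which yields a single probability. Epstein and Le Breton (1993) and Skiadas (1997) impose axioms on a family of conditional preferences. To our knowledge, the problem with Savage's own P4 has remained open.

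Theorem 1 solves it whenever sure outcomes are dense in the preference order, as they are for monetary acts with certainty equivalents. The axioms hold if and only if the value of an act $f$ is the solution $v$ of
$$
\mathbb E^P[\varphi(f,v)_+]=\mathbb E^Q[\varphi(f,v)_-]. \tag{2}
$$
Here $t_\pm=\max\{\pm t,0\}$, and $\varphi(x,v)$ is a state-independent measure of how far the outcome $x$ lies above the level $v$. The probabilities $P$ and $Q$ are determined by the ranking of bets alone. The event $A$ is judged at least as likely as $B$ exactly when
$$
\frac{P(A)}{Q(A^c)}\ge\frac{P(B)}{Q(B^c)}.
$$
Thus beliefs and tastes are still separated, but beliefs consist of two probabilities.

Our guiding idea comes from Bellini, Mao, Wang and Wu (2024). They split a monetary act at its certainty equivalent into an elation part and a disappointment part, represent each part by a measure, and show that the locally obtained measures fit together. Their axiom, aversion to adding acts that disappoint in the same states, leads to the *duet expectiles*. These are the case $\varphi(x,v)=\alpha(x-v)_+-(1-\alpha)(x-v)_-$ of (2). They do not consider the sure-thing principle. The later paper of Bellini, Maccheroni, Mao, Wang and Wu (2025) treats Savage acts and betweenness, but under probabilistic sophistication.

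We use the same splitting and a similar consistency argument. In our setting acts cannot be added or scaled, so translation invariance and homogeneity are unavailable. Instead, we obtain additivity along each indifference class from (1). We then use P4 on rare events to show that the two measures depend on neither the outcome nor the class.

Section 2 gives the axioms and Section 3 the representation results. Section 4 treats the case of a single probability, and Section 5 discusses conditioning and monetary acts. Section 6 outlines the proofs and Section 7 concludes. Full proofs and a counter-example are in the appendices.

## 2 Setting and axioms

An event $E$ is *null* if $f_Eh\sim g_Eh$ for all acts $f,g,h$. All partitions are finite and measurable. We use the following postulates of Savage.

**Axiom P1** (Ordering). The relation $\succsim$ is complete and transitive.

**Axiom P3** (Eventwise monotonicity). For non-null $E$, outcomes $x,y$ and any act $h$, we have $x_Eh\succsim y_Eh$ if and only if $x\succsim y$.

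**Axiom P4** (Weak comparative probability). For outcomes $x\succ y$ and $x'\succ y'$, we have $x_Ay\succsim x_By$ if and only if $x'_Ay'\succsim x'_By'$.

**Axiom P5** (Non-degeneracy). There are outcomes $x\succ y$.

**Axiom P6** (Small event continuity). If $f\succ g$ and $x\in\mathcal C$, there is a partition of $\Omega$ such that $x_Ef\succ g$ and $f\succ x_Eg$ for each cell $E$.

We call $A$ *more likely* than $B$ if $x_Ay\succ x_By$ for outcomes $x\succ y$. The next axiom takes the place of P2.

**Axiom WD** (Weak decomposability). Implication (1) holds for all acts $f,g$ and all events $A$.

The last axiom concerns the supply of outcomes.

**Axiom R** (Richness). There is a countable set $Z\subseteq\mathcal C$ such that, whenever $f\succ g$, some $z\in Z$ satisfies $f\succ z\succ g$.

For instance, Axiom R holds if $\mathcal C=\mathbb R$, more money is preferred to less, and every act has a certainty equivalent.

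As in Savage's theory, measures are finitely additive. They are always bounded, and they may be signed unless called probabilities. A measure is *diffuse* if for every $\varepsilon>0$ there is a partition of $\Omega$ whose cells have total variation less than $\varepsilon$. A *duet* is a pair $(P,Q)$ of diffuse probabilities with the same sets of measure zero.

A *utility scale* is a non-constant function $u:\mathcal C\to\mathbb R$ whose range is dense in its convex hull $I$. Let $I^\circ$ be the interior of $I$. A *deviation* for $u$ is a function $\varphi:\mathcal C\times I^\circ\to\mathbb R$ with the following properties.

- **(D1)** $\varphi(x,v)$ is continuous in $v$ and has the sign of $u(x)-v$.
- **(D2)** $\varphi(x,v)\ge\varphi(y,v)$ if and only if $u(x)\ge u(y)$.
- **(D3)** If $u(y)<u(x)$, then $v\mapsto-\varphi(y,v)/\varphi(x,v)$ is an increasing bijection from $(u(y),u(x))$ onto $(0,\infty)$.

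Conditions (D1) and (D3) adapt the quasideviations of Páles (1982). Given these objects, put
$$
\Phi_v(f)=\mathbb E^P[\varphi(f,v)_+]-\mathbb E^Q[\varphi(f,v)_-],\qquad v\in I^\circ. \tag{3}
$$

**Lemma 1.** *For each act $f$ there is a unique $V(f)\in I$ such that $\Phi_v(f)$ has the sign of $V(f)-v$ for all $v\in I^\circ$. If $u(f)$ is almost surely constant, then $V(f)$ is that constant. Otherwise $V(f)\in I^\circ$, and it is the unique solution of (2).*

We call $V$ a *duet betweenness utility*.

## 3 Representation results

### 3.1 The case of a rich outcome set

**Theorem 1.** *A relation $\succsim$ satisfies Axioms P1, P3–P6, WD and R if and only if it is represented by a duet betweenness utility. The duet $(P,Q)$ is unique and is determined by the ranking of bets. Given $V$, the deviation is unique up to a positive factor depending on $v$.*

No condition links $(P,Q)$ to $\varphi$, so any duet can be combined with any deviation. Subjective expected utility is the case $P=Q$ and $\varphi(x,v)=u(x)-v$. Keeping $P=Q$ and giving the negative part of $u(x)-v$ a different weight yields the model of Gul (1991).

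### 3.2 The case of an arbitrary outcome set

An *additive functional* is a map of the form
$$
\Phi(f)=c+\sum_{z\in\mathcal C}m_z(f=z),
$$
where $c\in\mathbb R$ and each $m_z$ is a measure. It is *diffuse* if all $m_z$ can be chosen diffuse. An act $k$ is *interior* if $x\succ k\succ y$ for some outcomes $x,y$.

**Theorem 2.** *Assume Axioms P1, P3, P5, P6 and WD.*

*(i) For each interior act $k$ there is a diffuse additive functional $\Phi_k$, unique up to a positive factor, such that $\Phi_k(f)$ is positive, zero or negative according as $f\succ k$, $f\sim k$ or $f\prec k$.*

*(ii) Assume also P4, and that some outcome is interior. Put $\varphi(x,k)=\Phi_k(x)$. There is a duet $(P,Q)$, vanishing exactly on the null events, such that*
$$
\Phi_z(f)=\mathbb E^P[\varphi(f,z)_+]-\mathbb E^Q[\varphi(f,z)_-] \tag{4}
$$
*for every interior outcome $z$ and every act $f$.*

Part (i) is a version of the implicit additive representation of Grant, Kajii and Polak (2000). We prove it in full because we need it under Savage's postulates alone, with no topology and no reference measure.

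Part (ii) says that two probabilities govern all comparisons with sure outcomes. Comparisons with a best or worst outcome are already decided by P3.

Axiom R cannot simply be deleted from Theorem 1. Appendix C gives a preference with three outcomes that satisfies all the other axioms, but is not determined by the distributions of acts under any finite family of diffuse probabilities.

## 4 The case of a single probability

A preference is *probabilistically sophisticated* if there is a probability that ranks bets and under which identically distributed acts are indifferent. Events $A,B$ form an *Ellsberg pair* if $A$ is more likely than $B$ and $A^c$ is more likely than $B^c$.

**Theorem 3.** *Under the axioms of Theorem 1, the following are equivalent:*

*(i) $P=Q$;*

*(ii) $\succsim$ is probabilistically sophisticated;*

*(iii) there is no Ellsberg pair.*

When $P=Q$, equation (2) becomes the Chew–Dekel equation $\mathbb E^P[\varphi(f,v)]=0$. Theorems 1 and 3 therefore axiomatize subjective betweenness without assuming probabilistic sophistication or the strengthened P4 of Machina and Schmeidler (1992). The additional condition (iii) involves only bets with two prizes.

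## 5 Discussions

### 5.1 Conditioning

For a non-null event $E$, define $V(f\mid E)$ by restricting both expectations in (3) to $E$. This is again a duet betweenness utility. Its probabilities are $P(\cdot\mid E)$ and $Q(\cdot\mid E)$, and its deviation is $P(E)\varphi_+-Q(E)\varphi_-$.

For a partition into non-null events $E_i$, the restricted functionals add up to $\Phi_v$. Lemma 1 then gives
$$
\min_iV(f\mid E_i)\le V(f)\le\max_iV(f\mid E_i).
$$
Thus both probabilities are updated by Bayes' rule, and an experiment cannot lower the value of an act whatever its result.

### 5.2 Monetary acts

**Proposition 1.** *Let $\mathcal C=\mathbb R$, with $x\succ y$ if and only if $x>y$, and assume the axioms of Theorem 1.*

*(i) The preference is invariant under adding a common constant to acts if and only if one can take $u(x)=x$ and $\varphi(x,v)=\psi(x-v)$, with $\psi$ continuous, strictly increasing and $\psi(0)=0$.*

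*(ii) It is in addition invariant under positive scaling if and only if one can take $\psi(t)=\alpha t_+^p-(1-\alpha)t_-^p$, with $\alpha\in(0,1)$ and $p>0$.*

Up to sign, part (i) gives two-probability versions of the shortfall risk measures, which Weber (2006) characterized under law invariance. The duet expectiles are the case $p=1$ of part (ii).

## 6 Overview of proofs of the main theorems

### 6.1 Three lemmas

The first lemma is the only place where the necessity proof uses Axiom WD.

**Lemma 2.** *Assume P1, P3, P6 and WD. If acts $a,a',b,b',k$ and an event $A$ satisfy*
$$
a_Ab'\succsim k,\qquad a'_Ab\succsim k,\qquad a_Ab\precsim k,\qquad a'_Ab'\precsim k,
$$
*then all four acts are indifferent to $k$.*

The second is a uniqueness statement. Only one of its two functionals needs to be diffuse, so it can be applied to limits.

**Lemma 3.** *Let $\Phi,\Psi$ be additive functionals on the acts with values in a set $Y$. Suppose that $\Phi$ is diffuse and takes both signs, and that $\Phi(f)\Psi(f)\ge0$ for all $f$. Then $\Psi=\lambda\Phi$ for some $\lambda\ge0$.*

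A *level* is an indifference class. We give the set of levels the order topology.

**Lemma 4.** *In Theorem 2(i), fix outcomes $x_*\succ y_*$. The functionals can be normalized by $\Phi_k(x_*)-\Phi_k(y_*)=1$. Then, for each $f$, the map $k\mapsto\Phi_k(f)$ is a continuous function on the interior levels.*

### 6.2 Overview of the proofs of Theorems 1 and 2

Fix a level $k$. By Lemma 2, acts on a given event are weakly ordered by the contexts in which they beat $k$. This is analogous to the desirability order in simple games; see Taylor and Zwicker (1999). On small events the order yields a qualitative probability. The resulting local measures agree on overlaps, and they combine into $\Phi_k$.

At the level of an outcome $z$, the elation and disappointment parts of an act are evaluated by the probabilities
$$
A\mapsto\frac{\Phi_z(x_Az)}{\Phi_z(x)}\quad(x\succ z),\qquad\qquad A\mapsto\frac{\Phi_z(y_Az)}{\Phi_z(y)}\quad(y\prec z).
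$$
At this level itself, P4 says nothing about them, since every non-null bet $x_Az$ beats $z$. We therefore apply P4 at the level of $x_Cz$ and let $C$ become rare. Lemmas 3 and 4 show that the first probability depends on neither $x$ nor $z$, and the second is treated in the same way. Axiom R and Lemma 4 then carry (4) to all interior levels.

## 7 Conclusion

With a rich outcome set, Savage's informal sure-thing principle and his remaining postulates characterize betweenness preferences with two subjective probabilities. The absence of Ellsberg pairs is exactly what reduces the two to one. Without richness the conclusion holds for comparisons with sure outcomes, and it can fail otherwise when there are three outcomes. We do not know whether a sufficiently large finite number of non-indifferent outcomes could replace Axiom R.

## Appendix A. Full proofs of Theorems 1 and 2

We use two published results.

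**(S)** (Savage, 1954, Section 3.3; see also Fishburn, 1970, Theorem 14.2.) Let $\succsim'$ be a weak order on a $\sigma$-algebra of subsets of $S$. Suppose that

- $S\succ'\varnothing$, and $A\succsim'\varnothing$ for all $A$;
- $A\succsim'B$ if and only if $A\cup D\succsim'B\cup D$, whenever $D\cap(A\cup B)=\varnothing$;
- if $A\succ'B$, there is a partition of $S$ with $A\succ'B\cup E$ for each cell $E$.

Then a unique probability represents $\succsim'$, and it is diffuse.

**(L)** (Lyapunov's theorem for finitely additive measures; Armstrong and Prikry, 1981; Bhaskara Rao and Bhaskara Rao, 1983, Section 11.4.) A finite vector of diffuse measures $m_1,\dots,m_n$ on a $\sigma$-algebra has convex range. In particular, for each event $E$ and $p\in[0,1]$ there is $A\subseteq E$ with $m_j(A)=p\,m_j(E)$ for all $j$.

We also use three elementary consequences of P1, P3 and P6. Note that measurable subsets and finite unions of null events are null.

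**(F1)** If $f(\omega)\succsim g(\omega)$ outside a null event, then $f\succsim g$. If also $f(\omega)\succ g(\omega)$ on a non-null event, then $f\succ g$. To see this, change one cell at a time and use P3.

**(F2)** If $f\succ g$ and $Y\subseteq\mathcal C$ is finite, there is a partition with the following property. The strict preference survives when either act is altered on a subset of one cell, using values in $Y$. To see this, apply P6 to a best and a worst element of $Y\cup f(\Omega)\cup g(\Omega)$, take a common refinement, and use (F1).

**(F3)** If $f\succ k$ and $f\succ g$, there is a non-null $E$ such that $f(\omega)\succ g(\omega)$ on $E$ and $g_Ef\succ k$. The same holds with all preferences reversed. Indeed, $\{\omega:f(\omega)\succ g(\omega)\}$ is non-null by (F1), so its intersection with some cell from (F2) is non-null.

### A.1 Lemmas 1, 2 and 3

**Proof of Lemma 1.** Discard the values that $f$ takes with probability zero. Let $a$ and $b$ be the least and greatest utilities of the remaining values. If $a=b$, then $V(f)=a$ works by (D1).

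Suppose $a<b$. By (D1), $\Phi_v(f)>0$ for $v\le a$ and $\Phi_v(f)<0$ for $v\ge b$. Let $y,x$ be remaining values with $u(y)=a$ and $u(x)=b$. For $v$ slightly above $a$, (D2) and (D3) give
$$
\Phi_v(f)\ge\varphi(x,v)P(f=x)+\varphi(y,v)>0.
$$
Similarly $\Phi_v(f)<0$ for $v$ slightly below $b$. By continuity there is a zero in $(a,b)$.

Now let $a<v<v'<b$. If $u(y)<v$ and $u(x)>v'$, then (D3) gives
$$
0<\frac{\varphi(x,v')}{\varphi(x,v)}<\frac{\varphi(y,v')}{\varphi(y,v)}.
$$
As $x,y$ range over such values of $f$, choose $\lambda$ strictly between the largest ratio on the left and the smallest on the right. Then $\varphi(w,v')<\lambda\varphi(w,v)$ for every value $w$ of $f$; when $v\le u(w)\le v'$ this follows from (D1). Hence $\Phi_{v'}(f)<\lambda\Phi_v(f)$. So $\Phi_v(f)$ is positive before any zero and negative after it. This proves existence, and the required signs clearly determine $V(f)$. ∎

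**Proof of Lemma 2.** Write $ab$ for $a_Ab$. The four comparisons cannot all be strict. If they were, we could assume by symmetry that $ab\succsim a'b'$. Axiom WD with $f=ab$ and $g=a'b'$ would then give $a'b'\succ ab$.

Suppose that some but not all are strict. The four acts form a cycle in which neighbors share a component. So an act with a strict comparison has a neighbor indifferent to $k$. Consider the case $ab'\succ k\sim a'b'$. The other cases follow by exchanging $A$ with $A^c$, exchanging primed with unprimed acts, or reversing preferences in (F3).

Since $ab'\succ ab$, (F3) lets us make $b'$ strictly worse on a non-null subset of $A^c$ while keeping $ab'\succ k$. After this change $a'b'\prec k$ by (F1), and $ab$ and $a'b$ are unaffected. The number of strict comparisons has increased. Repeating the step makes all four strict, a contradiction. ∎

**Proof of Lemma 3.** Let $m_z$ be diffuse measures defining $\Phi$. Fix acts $f,g$ and a rational $p=i/n\in[0,1]$. By (L), partition $\Omega$ into $n$ cells, each carrying the fraction $1/n$ of every measure $m_z(\cdot\cap\{f=z\})$ and $m_z(\cdot\cap\{g=z\})$.

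Consider the $n$ acts equal to $f$ on $i$ cyclically consecutive cells and to $g$ elsewhere. Each has $\Phi$-value $p\Phi(f)+(1-p)\Phi(g)$. The average of their $\Psi$-values is $p\Psi(f)+(1-p)\Psi(g)$. Therefore
$$
\big(p\Phi(f)+(1-p)\Phi(g)\big)\big(p\Psi(f)+(1-p)\Psi(g)\big)\ge0.
$$
By continuity this holds for all $p\in[0,1]$.

If $\Phi(f)>0>\Phi(g)$, the second factor must vanish where the first changes sign. This gives $\Psi(f)/\Phi(f)=\Psi(g)/\Phi(g)$. Hence $\Psi/\Phi$ is a constant $\lambda\ge0$ wherever $\Phi\ne0$. If $\Phi(f)=0$, let $p\uparrow1$ with $\Phi(g)$ of either sign to get $\Psi(f)=0$. ∎

### A.2 Theorem 2(i) and Lemma 4

**Proof of Theorem 2(i).** Let $\sigma(f)$ be $1$, $0$ or $-1$ according as $f\succ k$, $f\sim k$ or $f\prec k$. Fix a finite set $Y\supseteq k(\Omega)$ with a best element $x\succ k$ and a worst element $y\prec k$. In Steps 1–4, all acts take values in $Y$.

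For an event $T$, define
$$
a\succsim_Ta'\quad\Longleftrightarrow\quad\sigma(a_Tb)\ge\sigma(a'_Tb)\text{ for all }b.
$$
This relation is transitive. It is also complete, because $\sigma(a_Tb)>\sigma(a'_Tb)$ together with $\sigma(a_Tb')<\sigma(a'_Tb')$ would contradict Lemma 2. That lemma also gives
$$
a_Tb\sim k\sim a'_Tb\text{ for some }b\quad\Longrightarrow\quad a\sim_Ta'. \tag{5}
$$

Call $S$ *small* if $x_Sy\prec k\prec y_Sx$. Subsets of small events are small. If $T$ is small, then
$$
a\succ_Ta'\quad\Longrightarrow\quad a_Tb\succ k\succ a'_Tb\text{ for some }b. \tag{6}
$$
To see this, start from any $b$ with $\sigma(a_Tb)>\sigma(a'_Tb)$. If $a'_Tb\sim k$, then $a_Tb\succ k\succ a_Ty$. By (F3) we can lower $b$ on a non-null subset of $T^c$ while keeping $a_Tb\succ k$, and this makes $a'_Tb\prec k$. The case $a_Tb\sim k$ is symmetric.

**Step 1: local separability.** Let $T\subseteq S$ with $S$ small. We claim that for every act $d$,
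$$
a\succsim_Ta'\quad\Longleftrightarrow\quad a_Td\succsim_Sa'_Td. \tag{7}
$$
The forward implication is immediate. By completeness, it remains to show that $a\succ_Ta'$ implies $a_Td\succ_Sa'_Td$.

Take $b$ as in (6). By (F2) there is a partition $E_1,\dots,E_m$ of $S^c$ such that $y_{E_j}(a_Tb)\succ k\succ x_{E_j}(a'_Tb)$ for all $j$. Thus
$$
a_Ty\succ_{T\cup E_j}a'_Tx. \tag{8}
$$
Let $h_j$ equal $d$ on $S$, $x$ on $E_1\cup\dots\cup E_j$, and $y$ elsewhere. Since $S$ is small, $a'_Th_0\prec k\prec a'_Th_m$. Choose $j$ with $a'_Th_{j-1}\precsim k\prec a'_Th_j$.

The acts $a_Th_{j-1}$ and $a'_Th_j$ agree outside $T\cup E_j$. On that event they coincide with the two acts in (8). Hence
$$
\sigma(a_Th_{j-1})\ge\sigma(a'_Th_j)=1>\sigma(a'_Th_{j-1}),
$$
which proves the claim.

**Step 2: local measures.** Let $S$ be small and non-null. For $A,B\subseteq S$, write $A\succsim'B$ if $x_Ay\succsim_Sx_By$. We check the hypotheses of (S).

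If $T\subseteq S$ is null, then $T\sim'\varnothing$. If $T$ is non-null, then $x_Tk\succsim k\succsim y_Tk$ and $x_Tk\succ y_Tk$. So $x\succ_Ty$, and (7) gives $T\succ'\varnothing$. The condition on disjoint unions is (7) with $T=A\cup B$, applied to $d=y$ and to $d=x_Dy$. The partition condition follows from (6) and (F2).

Thus a unique diffuse probability $\mu_S$ on $S$ represents $\succsim'$, and it vanishes exactly on the null subsets of $S$. By (7) and uniqueness,
$$
\mu_T=\mu_S(\cdot\mid T)\quad\text{for non-null }T\subseteq S. \tag{9}
$$

**Step 3: consistency.** There is a partition $T_1,\dots,T_n$ into non-null events such that the union of any three cells is small. Indeed, (F2) applied to $y\prec k\prec x$ gives a partition into small events. Apply (F2) to $x_Sy\prec k\prec y_Sx$ for each cell $S$, and take a common refinement. Unions of two cells are then small. Repeat with these unions, and merge any null cells into a non-null one.

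Define $\mu$ on subsets of $T_i$ as $\mu_{T_1\cup T_i}(\cdot)/\mu_{T_1\cup T_i}(T_1)$. Extend it additively and normalize it to a probability. Applying (9) inside $T_1\cup T_i\cup T_j$ shows that $\mu$ is proportional to $\mu_{T_i\cup T_j}$ on $T_i\cup T_j$. The probability $\mu$ is diffuse and vanishes exactly on the null events.

For every event $G$, we claim that
$$
A,B\subseteq G,\ \ \mu(A)=\mu(B)\quad\Longrightarrow\quad x_Ay\sim_Gx_By. \tag{10}
$$
Using (L), move mass within $G$ from a cell where $A$ has more mass than $B$ to a cell where it has less, until one of these two cells is matched. After finitely many moves all cell masses agree. Then replace the set by $B$ one cell at a time. Each change preserves $\mu$ and takes place within some $T_i\cup T_j$. It therefore preserves $\sigma$ in every context, which proves (10).

**Step 4: intermediate outcomes.** Let $E$ be small and $z\in Y$. For $C\subseteq E^c$, consider $\sigma(z_E(x_Cy))$. By (10), (L) and (F1), it is a nondecreasing function of $\mu(C)\in[0,\mu(E^c)]$. It equals $-1$ at the left endpoint and $1$ at the right endpoint.

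By (F3), the set where this function equals $1$ has no least point, and the set where it equals $-1$ has no greatest point. So it has a zero, which is unique by (F1). For $E=\varnothing$, call the zero $c$. Then
$$
\sigma(x_Ay)=\operatorname{sign}(\mu(A)-c)\quad\text{for all events }A.
$$

For general $E$, choose $C$ with $z_E(x_Cy)\sim k$. By (F1), $\mu(C)\le c\le\mu(C)+\mu(E)$. Choose $E'\subseteq E$ with $\mu(E')=c-\mu(C)$. Then $x_{E'\cup C}y\sim k$, and (5) gives
$$
z\sim_Ex_{E'}y. \tag{11}
$$
Conversely, every $E'\subseteq E$ satisfying (11) has measure $c-\mu(C)$, as the context $x_Cy$ shows. So $m_z(E):=\mu(E')$ is well defined.

Successive substitutions show that $m_z$ is additive on the subsets of each $T_i$. Extend it additively to $\mathcal F$. Since $0\le m_z\le\mu$, it is diffuse. Applying (11) on each event $\{f=z\}\cap T_i$ turns any act $f$ into a bet without changing $\sigma$. Therefore
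$$
\sigma(f)=\operatorname{sign}\Big(\sum_{z\in Y}m_z(f=z)-c\Big).
$$

If $E\subseteq T_i$ is non-null and $z\succ z'$, choose $C$ with $z'_E(x_Cy)\sim k$. Axiom P3 then gives $m_z(E)>m_{z'}(E)$. In the same way, $z\sim z'$ gives $m_z=m_{z'}$.

**Step 5: all outcomes.** Fix an outcome $x_0\succ k$. For each $Y$ as above that contains $x_0$, scale the functional of Step 4 to equal $1$ at $x_0$. By Lemma 3 these functionals are consistent under inclusion of the sets $Y$. They define $\Phi_k$ on all acts, and
$$
\Phi_k(f)=\Phi_k(x_0)+\sum_z\big(\Phi_k(z_{\{f=z\}}x_0)-\Phi_k(x_0)\big). \tag{12}
$$
So $\Phi_k$ is additive and diffuse. Its uniqueness follows from Lemma 3. ∎

We record a consequence of the end of Step 4:
$$
\Phi_k(z_Eh)-\Phi_k(z'_Eh)\ \begin{cases}>0&\text{if }z\succ z'\text{ and }E\text{ is non-null},\\=0&\text{if }z\sim z'\text{ or }E\text{ is null}.\end{cases} \tag{13}
$$

**Proof of Lemma 4.** The normalization is possible by (13), and it makes $\Phi_k$ depend only on the level of $k$.

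Let a net $k_i$ converge to an interior level $k$. Choose a finite set $Y$ containing $x_*$, $y_*$ and the values of $f$, with a best element $x\succ k$ and a worst element $y\prec k$. Eventually $x\succ k_i\succ y$. By (13), the functionals
$$
\Psi_i=\frac{\Phi_{k_i}}{\Phi_{k_i}(x)-\Phi_{k_i}(y)}
$$
then take values in $[-1,1]$ on $Y$-valued acts.

Let $\Psi$ be a pointwise cluster point. It is additive, since identity (12) and the additivity in the event of each summand pass to limits. Also $\Psi(x)-\Psi(y)=1$. If $g\succ k$, then eventually $g\succ k_i$, so $\Psi(g)\ge0$. Likewise $g\prec k$ gives $\Psi(g)\le0$. Lemma 3 yields $\Psi=\Phi_k/(\Phi_k(x)-\Phi_k(y))$.

The cluster point is thus unique, and $\Psi_i\to\Psi$ by Tychonoff's theorem. Dividing by $\Psi_i(x_*)-\Psi_i(y_*)$, whose limit is positive, gives $\Phi_{k_i}(f)\to\Phi_k(f)$. ∎

### A.3 Theorem 2(ii)

Normalize the functionals as in Lemma 4. Let $z,z'$ be interior outcomes, and let $x\succ z$ and $x'\succ z'$. For an event $C$ such that $C$ and $C^c$ are non-null, put $k=x_Cz$ and $k'=x'_Cz'$. Both acts are interior.

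By P4, the functions $A\mapsto\Phi_k(x_Az)$ and $A\mapsto\Phi_{k'}(x'_Az')$ have the same sign at every $A$. They take both signs. By Lemma 3 for a set of two outcomes, they are positive multiples of each other. Consequently
$$
\frac{\Phi_k(x_Az)-\Phi_k(z)}{\Phi_k(x)-\Phi_k(z)}=\frac{\Phi_{k'}(x'_Az')-\Phi_{k'}(z')}{\Phi_{k'}(x')-\Phi_{k'}(z')}. \tag{14}
$$

Direct the events $C$ by decreasing likelihood. For each $g\succ z$, P3 and P6 provide such a $C$ with $z\prec x_Cz\prec g$. Hence $k\to z$ along this net, and likewise $k'\to z'$. Since $\Phi_z(z)=\Phi_{z'}(z')=0$, Lemma 4 and (14) give
$$
\frac{\Phi_z(x_Az)}{\Phi_z(x)}=\frac{\Phi_{z'}(x'_Az')}{\Phi_{z'}(x')}.
$$
Call this common value $P(A)$. By (13), $P$ is a diffuse probability vanishing exactly on the null events.

For $y\prec z$ and $y'\prec z'$, repeat the argument with $k=y_Cz$ and $k'=y'_Cz'$, directing the events $C$ by increasing likelihood of $C^c$. Axiom P4 applies because $y_Az=z_{A^c}y$. We obtain a probability $Q$ with the same properties, such that $\Phi_z(y_Az)=\Phi_z(y)Q(A)$ for every interior $z$ and every $y\prec z$.

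Finally, additivity and $\Phi_z(z)=0$ give
$$
\Phi_z(f)=\sum_w\Phi_z(w_{\{f=w\}}z).
$$
The terms with $w\sim z$ vanish, and the others give (4). ∎

### A.4 Theorem 1

For a duet, write $o(A)=P(A)/Q(A^c)\in[0,\infty]$. By (L), for each $p\in[0,1]$ there is an event with $P(A)=Q(A)=p$. Hence $o$ takes every value in $[0,\infty]$.

**Sufficiency.** Axioms P1, P5 and R follow from the definition of a utility scale, since $V(x)=u(x)$ and $V$ takes values in $I$.

For P3, let $P(E)>0$ and $u(x)>u(y)$. By (D2), $\Phi_v(x_Eh)>\Phi_v(y_Eh)$ for all $v$, so $V(x_Eh)\ge V(y_Eh)$. A common value in $I^\circ$ is impossible, since both functionals would vanish there. A common value at an endpoint of $I$ is impossible by Lemma 1. If $u(x)=u(y)$, the two functionals agree. Changing an act on an event of probability zero does not affect $V$. So the null events are those of probability zero, and P3 holds.

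If $u(x)>u(y)$, then $V(x_Ay)$ is a strictly increasing function of $o(A)$ by (D3). This gives P4.

For P6, let $V(f)>v>V(g)$. The inequalities $\Phi_v(f)>0>\Phi_v(g)$ survive when a given outcome is inserted on an event of sufficiently small $(P+Q)$-measure. Since $P+Q$ is diffuse, a suitable partition exists.

If WD failed, there would be $f,g,A$ and $v$ with $V(g)\le V(f)<v<\min\{V(f_Ag),V(g_Af)\}$. This contradicts the identity
$$
\Phi_v(f)+\Phi_v(g)=\Phi_v(f_Ag)+\Phi_v(g_Af).
$$

**Necessity.** By P5 and R there is an interior outcome, so Theorem 2 applies. Normalize as in Lemma 4. By R, every interior level is a limit of interior outcomes. Both sides of (4) are continuous in the level, so (4) holds with any interior act $k$ in place of $z$.

Fix outcomes $x\succ y$. For $y\prec k\prec x$, put $\theta(k)=-\varphi(y,k)/\varphi(x,k)\in(0,\infty)$. Then $\Phi_k(x_Ay)$ has the sign of $o(A)-\theta(k)$.

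If $y\prec k\prec k'\prec x$, choose $A$ with $o(A)=\theta(k')$. Then $x_Ay\sim k'\succ k$, so $\theta(k')>\theta(k)$. Moreover, any $A$ with $0<o(A)<\infty$ satisfies $y\prec x_Ay\prec x$ and $\theta(x_Ay)=o(A)$. Thus $\theta$ is an increasing bijection from the levels strictly between $y$ and $x$ onto $(0,\infty)$.

Every act lies weakly between two outcomes. It follows that every nonempty set of levels that is bounded above has a supremum. By R, the levels are densely ordered and have a countable dense subset. By Cantor's characterization of the real order, they are order isomorphic to a real interval $I$.

Let $V$ be the resulting representation and $u$ its restriction to outcomes. Then $I$ is the convex hull of $u(\mathcal C)$, the set $u(\mathcal C)$ is dense in $I$, and the interior levels correspond to $I^\circ$. Regard $\varphi$ as a function on $\mathcal C\times I^\circ$. Property (D1) follows from Theorem 2(i) and Lemma 4, property (D2) from (13), and property (D3) from the properties of $\theta$. The functional (3) has the sign of $V(f)-v$, so $V$ is the associated duet betweenness utility.

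**Uniqueness.** Suppose that duets $(P,Q)$ and $(P',Q')$ rank bets in the same way. For $p\in(0,1)$, use (L) to choose $C$ with probability $p$ under all four measures. The function
$$
A\mapsto(1-p)P(A)+pQ(A)-p
$$
has the sign of $o(A)-o(C)$. It therefore has the same sign as its primed counterpart. By Lemma 3 the two are proportional, and evaluating at $\varnothing$ shows that they are equal. Since $p$ is arbitrary, $P=P'$ and $Q=Q'$.

Given $V$, Lemma 3 determines each $\Phi_v$ up to a positive factor, and $\varphi(x,v)=\Phi_v(x)$. ∎

## Appendix B. Remaining proofs

**Proof of Theorem 3.** If $P=Q$, then (3) depends only on the distribution of $f$ under $P$, and $o(A)$ is strictly increasing in $P(A)$. So (i) implies (ii). Clearly (ii) implies (iii).

Suppose $P\ne Q$. The range of $(P,Q)$ is convex, symmetric about $(1/2,1/2)$, and not contained in a line. Its center is therefore an interior point. Choose $A$ with $P(A)=1/2$ and $Q(A)=q\in(0,1)\setminus\{1/2\}$. Then
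$$
o(A)\,o(A^c)=\frac1{4q(1-q)}>1.
$$
Choose $p$ with $1/o(A^c)<p/(1-p)<o(A)$, and choose $B$ with $P(B)=Q(B)=p$. Then $o(A)>o(B)$ and $o(A^c)>o(B^c)$, so $A,B$ form an Ellsberg pair. ∎

**Proof of Proposition 1.** The stated functions are deviations, and their invariance properties follow from (2).

Conversely, $u$ is strictly increasing and has dense range in $I$, so it is continuous. After relabeling the levels we may take $u(x)=x$ and $I=\mathbb R$. Put $\psi=\varphi(\cdot,0)$. This function is strictly increasing and vanishes at $0$.

Under translation invariance, $f\mapsto\Phi_0(f-v)$ has the same sign as $\Phi_v$. Lemma 3 gives $\varphi(x,v)=\lambda(v)\psi(x-v)$ with $\lambda(v)>0$. Given $v_0$, choose $x$ such that $x-v_0$ is a nonzero continuity point of the monotone function $\psi$. By (D1), $\lambda$ is continuous at $v_0$. Hence $\lambda$ is continuous, and by (D1) so is $\psi$. Dividing $\varphi$ by $\lambda$ proves (i).

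Under scale invariance, Lemma 3 applied to $f\mapsto\Phi_0(tf)$ gives $\psi(tx)=\kappa(t)\psi(x)$ for $t>0$. The function $\kappa(t)=\psi(t)/\psi(1)$ is multiplicative and strictly increasing. Thus $\kappa(t)=t^p$ for some $p>0$, and rescaling $\psi$ proves (ii). ∎

## Appendix C. A counter-example without Axiom R

Let $\Omega=[0,1]$ with its Borel sets, and let $\mathcal C=\{0,1,2\}$. For $c\in[0,1]$, let $\mu_c$ have Lebesgue density
$$
1+\varepsilon\sin(2\pi c)\Big(e^{c\omega}-\int_0^1e^{ct}\,\mathrm dt\Big).
$$
Take $\varepsilon>0$ so small that all densities lie in $(2/3,4/3)$ and $|\mu_c(A)-\mu_{c'}(A)|\le|c-c'|/3$ for all $A$. Note that $\mu_0$, $\mu_{1/2}$ and $\mu_1$ all equal Lebesgue measure. Define
$$
\Phi_v(f)=\begin{cases}\mu_v(f=1)+2\mu_{v/2}(f=2)-v,&0\le v\le1,\\[2pt]2-v-\mu_{v-1}(f=1)-2\mu_{v/2}(f=0),&1\le v\le2.\end{cases}
$$
The two formulas agree at $v=1$. The map $v\mapsto\Phi_v(f)$ is continuous and strictly decreasing, with $\Phi_0(f)\ge0\ge\Phi_2(f)$. Let $V(f)$ be its unique zero.

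**Proposition 2.** *The preference represented by $V$ satisfies P1, P3–P6 and WD. For any diffuse probabilities $P_1,\dots,P_n$, there are acts $f\succ g$ with the same distribution under each $P_i$.*

**Proof.** Each $\Phi_v$ is additive and diffuse. By the bounds on the densities, it increases strictly when the outcome is raised on a set of positive Lebesgue measure. This gives P3 and P5. Axiom P1 is clear, and P6 and WD follow as in Section A.4.

Let $c(A)$ be the unique fixed point of $c\mapsto\mu_c(A)$. Substitution gives
$$
V(1_A0)=c(A),\qquad V(2_A0)=2c(A),\qquad V(2_A1)=1+c(A).
$$
Hence P4 holds.

Distinct exponential functions are linearly independent, so the measures $\mu_c$ span an infinite-dimensional space. Choose $c\in(0,1)$ with $\mu_c$ outside the span of $P_1,\dots,P_n$. The range $K$ of $(P_1,\dots,P_n,\mu_c)$ is convex, is symmetric about $(1/2,\dots,1/2)$, and contains $(0,\dots,0)$ and $(1,\dots,1)$. So $(c,\dots,c)$ lies in its relative interior.

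By the choice of $c$, the linear span of $K$ contains $(0,\dots,0,1)$. Hence there are events $A,B$ with $P_i(A)=P_i(B)=c$ for all $i$ and $\mu_c(A)>c>\mu_c(B)$. Then $V(1_A0)>c>V(1_B0)$. ∎
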